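\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\bR{{\mathbf R}}
\def\bE{{\mathbf E}}
\def\cP{{\cal P}}
\def\cT{{\cal T}}
\def\maj{{\rm maj}}
\def\Prob{\mathop{\rm Prob}}
\def\Risk{\mathop{\rm Risk}}
\def\sign{\mathop{\rm sign}}
\def\qed{\hfill$\Box$}

\title{Near-Optimality of Majority Tests via a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guigues, Juditsky and Nemirovski proved that, under sub-spherical noise, a majority vote of Euclidean separation tests decides between two convex hypotheses with a nearly minimal number of observations. We derive both halves of their theorem, with the original constants, from one inequality for a random sign. Applied to a single vote, it gives the upper bound. Applied to the verdict of a competing test, it gives the lower bound. A separate short argument removes the absolute constant from the near-optimality factor, up to rounding, and covers all risk levels up to $1/2$.
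\end{abstract}

\section{Introduction}

This note rests on a remark of Goldenshluger, Juditsky and Nemirovski \cite[Section 2.2]{GJN15}, in the tradition of Chernoff \cite{Ch52}.
\begin{quotation}
\noindent Score a decision by $s=+1$ if it is right and by $s=-1$ if it is wrong. If it is wrong with probability at most $r\in(0,1/2]$, then for $\lambda=\sqrt{r/(1-r)}$ the mean of $\lambda^s$ is at most $2\sqrt{r(1-r)}$.
\end{quotation}

Guigues, Juditsky and Nemirovski \cite{GJN17} study tests between two convex sets of signals when the noise may have heavy tails; see also \cite[Chapter 2]{JN20}. Each observation votes according to the side of a separating hyperplane on which it falls, and the majority decides. Their central result, \cite[Proposition 2.5]{GJN17}, is that no test attains the same risk with substantially fewer observations.

In \cite{GJN17} the two halves of this result have unrelated proofs. The upper bound uses a coupling, to show that Bernoulli tails are monotone in the success probabilities, and then estimates a binomial sum term by term. The lower bound passes to the optimal test by the Neyman--Pearson lemma. It then compares the minimum, the maximum and the geometric mean of two densities by the Cauchy--Schwarz inequality. One can instead quote Hoeffding's inequality \cite{Ho63} and Le Cam's comparison of testing error with Hellinger affinity \cite{LC73}, but this only moves the two arguments into the references.

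We show that the remark above suffices for both halves. Once the hyperplane is in place, each half is a pointwise inequality integrated once: see (\ref{up}) and (\ref{low}). The proof uses no coupling, binomial sum, Neyman--Pearson lemma or Cauchy--Schwarz inequality, and it quotes no result on concentration or testing.

The ingredients are not new. The exponential bound for a sum is Chernoff's. For the votes, the weight $\lambda^s$ corresponds to the step potential of \cite[Section 2.4.2]{GJN17}, from which a second proof of the upper bound is obtained there through a theory of regular potentials and a stochastic ordering lemma. The bound $2\sqrt{\epsilon(1-\epsilon)}$ on the affinity is classical, cf.\ \cite{LC73} and \cite[Theorem 2.1(ii)]{GJN15}, and so is bounding a geometric mean of densities by a weighted arithmetic mean. Our contribution is to shorten an already elementary proof: the same weight is put on the votes and on the competitor, so that one computation replaces two separate arguments.

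Section \ref{basic} states the theorem and the inequality. Section \ref{refine} gives a sharper comparison, which the proof of the theorem does not need. The proofs of both propositions are in the appendix.

\section{Basic theory}\label{basic}

\subsection{Situation and goal}

\paragraph{Noise.} Let $\gamma$ be an even probability density on $\bR$, positive near the origin. The \emph{sub-spherical family} $\cP=\cP_\gamma$ of \cite{GJN17} consists of the even probability densities $p$ on $\bR^n$ such that
\begin{equation}\label{sub}
\Prob_{\xi\sim p}\{e^T\xi\ge t\}\le\int_t^\infty\gamma(u)\,du
\qquad\mbox{whenever }\|e\|_2=1,\ t\ge0.
\end{equation}

\paragraph{Observations and hypotheses.} Let $X_1,X_2\subset\bR^n$ be disjoint nonempty closed convex sets, at least one of them bounded. We observe
\[
\omega_k=x+\xi_k,\qquad k=1,\dots,K,
\]
where the $\xi_k$ are independent with a common unknown density $p\in\cP$. For $\chi=1,2$, hypothesis $H_\chi$ says that $x\in X_\chi$.

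\paragraph{Tests.} A \emph{$K$-observation test} is a Borel function $\cT:\bR^{nK}\to\{+1,-1\}$. The value $+1$ accepts $H_1$, and the value $-1$ accepts $H_2$. Its risk $\Risk(\cT)$ is the supremum, over $x\in X_1\cup X_2$ and $p\in\cP$, of the probability of accepting the false hypothesis.

\subsection{Euclidean separation and the majority test}

The distance between $X_1$ and $X_2$ is attained at some $x^1\in X_1$, $x^2\in X_2$, because both sets are closed and one is compact. Put
\[
\delta=\tfrac12\|x^1-x^2\|_2>0,\qquad
h=\frac{x^1-x^2}{2\delta},\qquad
\ell(\omega)=h^T\Big(\omega-\frac{x^1+x^2}{2}\Big).
\]
The \emph{vote} of $\omega_k$ is $v_k=+1$ if $\ell(\omega_k)\ge0$, and $v_k=-1$ otherwise. The \emph{majority test} $\cT_K^\maj$ accepts $H_1$ exactly when $v_1+\dots+v_K\ge0$.

\subsection{An inequality for random signs}

\begin{lemma}\label{sign}
Let $0<r\le1/2$ and $\lambda_r=\sqrt{r/(1-r)}$. If a random variable $s\in\{+1,-1\}$ satisfies $\Prob\{s=-1\}\le r$, then
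\[
\bE\{\lambda_r^{\,s}\}\le2\sqrt{r(1-r)}.
\]
\end{lemma}
Indeed, $\lambda_r\le\lambda_r^{-1}$, so the mean is at most $(1-r)\lambda_r+r\lambda_r^{-1}=2\sqrt{r(1-r)}$.\qed

\subsection{Near-optimality}

The next statement contains \cite[Proposition 2.5]{GJN17}, under the same assumptions. The absolute constant, written there as $O(1)$, is explicit here.

\begin{proposition}\label{main}
Let $\bar d,\alpha,\beta>0$ satisfy $\delta\le\bar d$, $\beta\bar d\le1/2$ and
\begin{equation}\label{beta}
\int_0^t\gamma(u)\,du\ge\beta t,\qquad 0\le t\le\bar d.
\end{equation}
Suppose that some $q\in\cP$ satisfies
\begin{equation}\label{alpha}
\int_{\bR^n}\sqrt{q(\xi-e)q(\xi+e)}\,d\xi\ge\exp\{-\alpha e^Te\},\qquad\|e\|_2\le\bar d.
\end{equation}
For $\epsilon\in(0,1/2]$ put
\[
K^*=\left\lceil\frac{\ln(1/\epsilon)}{2\beta^2\delta^2}\right\rceil,\qquad
K_*=\frac{\ln\big(1/(4\epsilon)\big)}{2\alpha\delta^2}.
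\]
Then the following hold.

{\rm(i)} For every $K$, $\Risk(\cT_K^\maj)\le\exp\{-2K\beta^2\delta^2\}$. In particular, this risk is at most $\epsilon$ when $K\ge K^*$.

{\rm(ii)} If some $K$-observation test has risk at most $\epsilon$, then
\begin{equation}\label{lower}
\exp\{-2K\alpha\delta^2\}\le4\epsilon(1-\epsilon).
\end{equation}
In particular, $K\ge K_*$.

{\rm(iii)} If moreover $\epsilon<1/5$, every $K$ as in {\rm(ii)} satisfies $K^*/K\le K^*/K_*\le10\,\alpha/\beta^2$.
\end{proposition}
The proof is in Section \ref{pmain}.

\begin{remark}\rm
The same proof covers two extensions. In (ii) the test may be randomized: one also integrates (\ref{low}) over its random seed. In (i) the signal $x_k\in X_\chi$ may vary with $k$ and the noises may be dependent, provided the conditional density of $\xi_k$ given $x_1,\dots,x_k,\xi_1,\dots,\xi_{k-1}$ lies in $\cP$. One then applies Lemma \ref{sign} conditionally to the factors in (\ref{up}), starting with the last.
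\end{remark}

\section{Near-optimality at every risk level}\label{refine}

The restriction $\epsilon<1/5$ and the constant $10$ come from the bounds $K^*$ and $K_*$, and not from the test. With an odd number of votes, both can be dropped.

\begin{proposition}\label{sharp}
Under the assumptions of Proposition \ref{main}, suppose that some $K$-observation test has risk at most $\epsilon\in(0,1/2]$. Then $\Risk(\cT_M^\maj)\le\epsilon$ for every odd positive integer $M$ with
\[
M+1\ge\frac{\alpha}{\beta^2}\,K.
\]
\end{proposition}
The proof is in Section \ref{psharp}. It combines (\ref{lower}) with a polynomial inequality, (\ref{poly}) below. That inequality is known in numerical analysis as the residual bound for the polynomial Pad\'e (Newton--Schulz) iterations for the sign function; see \cite{KL91} and \cite[Chapter 5]{Hi08}. We include a direct proof of it.

\begin{thebibliography}{9}

\bibitem{Ch52} H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.}, 23:493--507, 1952.

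\bibitem{GJN15} A.~Goldenshluger, A.~Juditsky, and A.~Nemirovski. Hypothesis testing by convex optimization. \emph{Electron. J. Stat.}, 9(2):1645--1712, 2015. arXiv:1311.6765.

\bibitem{GJN17} V.~Guigues, A.~Juditsky, and A.~Nemirovski. Hypothesis testing via Euclidean separation. arXiv:1705.07196, 2017.

\bibitem{Hi08} N.~J.~Higham. \emph{Functions of Matrices: Theory and Computation}. SIAM, 2008.

\bibitem{Ho63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{JN20} A.~Juditsky and A.~Nemirovski. \emph{Statistical Inference via Convex Optimization}. Princeton University Press, 2020.

\bibitem{KL91} C.~Kenney and A.~J.~Laub. Rational iterative methods for the matrix sign function. \emph{SIAM J. Matrix Anal. Appl.}, 12(2):273--291, 1991.

\bibitem{LC73} L.~Le~Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1:38--53, 1973.

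\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{main}}\label{pmain}

\paragraph{1$^o$. One vote.} Let $x\in X_1$. By convexity and the choice of $x^1,x^2$, the function $t\mapsto\|x^1+t(x-x^1)-x^2\|_2^2$ attains its minimum over $[0,1]$ at $t=0$. Its derivative there, $4\delta h^T(x-x^1)$, is therefore nonnegative, and $\ell(x)\ge\ell(x^1)=\delta$. Symmetrically, $\ell(x)\le-\delta$ for $x\in X_2$.

Fix $x\in X_1\cup X_2$ and $p\in\cP$. Put $s_k=v_k$ under $H_1$ and $s_k=-v_k$ under $H_2$. Since $\ell(\omega_k)=\ell(x)+h^T\xi_k$, the event $s_k=-1$ forces $-h^T\xi_k\ge\delta$ under $H_1$, and $h^T\xi_k\ge\delta$ under $H_2$. By (\ref{sub}), the evenness of $\gamma$ and (\ref{beta}),
\begin{equation}\label{vote}
\Prob\{s_k=-1\}\le\tfrac12-\int_0^\delta\gamma(u)\,du\le\tfrac12-\beta\delta=:r.
\end{equation}

\paragraph{2$^o$. The lemma applied to the votes.} The majority test can err only if $\sum_ks_k\le0$. If $r=0$, this event has probability zero. Otherwise $0<\lambda_r\le1$, so the indicator of the event is at most $\prod_k\lambda_r^{\,s_k}$. Independence and Lemma \ref{sign} give
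\begin{equation}\label{up}
\Prob\Big\{\sum_ks_k\le0\Big\}\le\prod_{k=1}^K\bE\{\lambda_r^{\,s_k}\}\le[4r(1-r)]^{K/2}.
\end{equation}
As $4r(1-r)=1-4\beta^2\delta^2\le\exp\{-4\beta^2\delta^2\}$, this proves (i).

\paragraph{3$^o$. The lemma applied to the competitor.} Let $\cT$ be a $K$-observation test with risk at most $\epsilon$. Let $f_\chi=\prod_kq(\omega_k-x^\chi)$ be the density of the sample when $x=x^\chi$ and $p=q$. Lemma \ref{sign}, with $r=\epsilon$, applies to $s=\cT$ under $f_1$ and to $s=-\cT$ under $f_2$. Since $2\sqrt{ab}\le a+b$ for $a,b\ge0$,
\begin{equation}\label{low}
\int\sqrt{f_1f_2}\le\frac12\int\big(\lambda_\epsilon^{\,\cT}f_1+\lambda_\epsilon^{-\cT}f_2\big)\le2\sqrt{\epsilon(1-\epsilon)}.
\end{equation}
After the shift $\omega_k=\xi_k+(x^1+x^2)/2$, the left-hand side is the $K$-th power of the integral in (\ref{alpha}) with $e=\delta h$. So it is at least $\exp\{-K\alpha\delta^2\}$. Squaring gives (\ref{lower}), and $4\epsilon(1-\epsilon)\le4\epsilon$ gives $K\ge K_*$. This proves (ii).

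\paragraph{4$^o$. The ratio.} For $\epsilon<1/5$ we have $L:=\ln(1/(4\epsilon))>\ln(5/4)>0.22$. Since $\beta\delta\le1/2$,
\[
2\beta^2\delta^2K^*\le\ln(1/\epsilon)+2\beta^2\delta^2\le L+\ln4+\tfrac12\le10L.
\]
Dividing by $2\alpha\delta^2K_*=L$ gives (iii).\qed

\subsection{Proof of Proposition \ref{sharp}}\label{psharp}

Write $M=2m+1$. For $t\in[0,1]$ let $B(t)=\bE\{\sign(s_1+\dots+s_M)\}$, where the $s_k$ are independent signs of mean $t$. Then $B(0)=0$ and $B(1)=1$.

\paragraph{1$^o$.} Allow for a moment each sign to have its own mean. The expectation is affine in the mean of $s_k$, with slope equal to the probability that the other $2m$ signs sum to zero. Adding these slopes, as in the Margulis--Russo formula, gives
\[
B'(t)=c\,(1-t^2)^m,\qquad c=M\binom{2m}{m}4^{-m}.
\]
Thus $B$ is nonnegative and concave on $[0,1]$. The function $F(t)=(1-t^2)^{m+1}-1+B(t)^2$ vanishes at $0$ and at $1$, and
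\[
F'(t)=2(1-t^2)^m\,[\,cB(t)-(m+1)t\,].
\]
The bracket is concave and vanishes at $0$, so once negative it stays negative. Hence $F$ is first nondecreasing and then nonincreasing, and so $F\ge0$. That is,
\begin{equation}\label{poly}
1-B(t)^2\le(1-t^2)^{m+1},\qquad0\le t\le1.
\end{equation}

\paragraph{2$^o$.} Fix $x\in X_1\cup X_2$ and $p\in\cP$. By (\ref{vote}), the signs $s_k$ of Section \ref{pmain} have a common mean $t\ge2\beta\delta$. There are no ties, so $\cT_M^\maj$ errs with probability $\eta=(1-B(t))/2\le1/2$. By (\ref{poly}), the choice of $M$ and (\ref{lower}),
\[
4\eta(1-\eta)=1-B(t)^2\le\exp\{-2(M+1)\beta^2\delta^2\}\le\exp\{-2K\alpha\delta^2\}\le4\epsilon(1-\epsilon).
\]
The function $u\mapsto4u(1-u)$ is strictly increasing on $[0,1/2]$, so $\eta\le\epsilon$.\qed

\end{document}
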